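\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[a4paper,left=2cm,right=2cm,top=3.5cm,bottom=3cm]{geometry}

\def\P{\mathbb P}
\def\Gm{\mathbb G_m}
\def\AA{\mathcal A}
\def\BB{\mathcal B}
\def\CC{\mathcal C}
\def\DD{\mathcal D}
\def\OO{\mathcal O}
\def\TT{\mathcal T}
\def\Db{\DD^b}
\def\Dperf{\DD^{\mathrm{perf}}}
\def\Kt{\mathrm K}
\def\wh{\widehat}
\def\ol{\overline}
\def\on{\text{ on }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
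\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Obstructions to Kawamata type decompositions]
{Obstructions to Kawamata type decompositions: a proof without singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalck, Pavic and Shinder proved that a normal Gorenstein projective variety $X$ with a Kawamata type semiorthogonal decomposition has $\Kt_{-1}(X)=0$, and has enough Weil divisors if its singularities are isolated. We give a short proof of both statements. The first is reduced to the fact that projective modules over a principal ideal domain are free. The second is obtained by taking determinants in the localization sequence. The proof works over any field and does not use the Gorenstein condition.
\end{abstract}

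\maketitle

\section{Introduction}

In the study of derived categories of singular varieties, finite-dimensional algebras take over part of the role that exceptional objects play in the smooth case. Motivated by examples of Kawamata \cite{kawamata}, Kalck, Pavic and Shinder \cite{KPS} defined a \emph{Kawamata type decomposition} of a projective variety $X$ to be an admissible semiorthogonal decomposition
\begin{equation}\label{eq:dec}
\Db(X)=\langle \AA,\Db(R_1),\dots,\Db(R_m)\rangle
\end{equation}
in which $\AA$ consists of perfect complexes and the algebras $R_j$ are finite-dimensional. Their main theorem \cite[Theorem 1.1]{KPS} is an obstruction to \eqref{eq:dec}, which rules out many nodal threefolds. It is stated for normal Gorenstein varieties over an algebraically closed field of characteristic zero. We prove it in the following form.

\begin{theorem}[Proposition \ref{prop:weil} and Corollary \ref{cor:vanishing}]\label{thm:main}
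Let $X$ be a projective variety over a field, with a Kawamata type decomposition \eqref{eq:dec}. Then $\Kt_{-1}(X)=0$. If moreover $X$ is normal with isolated singularities, then it has enough Weil divisors, that is, the map
\[
\Cl(X)\to\bigoplus_{x\in\Sing(X)}\Cl(\wh\OO_{X,x})
\]
is surjective.
\end{theorem}

Section \ref{sec:prelim} states the results that we quote and proves two lemmas about Laurent polynomials.

In Section \ref{sec:weil} we pass from $\Kt_{-1}$ to Weil divisors. A local divisor class is a line bundle on the punctured spectrum of a complete local ring. If $\Kt_{-1}(X)=0$, then up to trivial bundles its class in $\Kt_0$ comes from a class $\alpha$ on the regular locus of $X$. The required Weil divisor is $\det\alpha$.

In Section \ref{sec:kawamata} we prove that $\Kt_{-1}(X)=0$. By the formula of Bass it is enough to show that $\Kt_0(X)\to\Kt_0(X\times\Gm)$ is surjective. We show that every perfect complex on $X\times\Gm$ is an iterated cone of pull-backs of perfect complexes on $X$. The decomposition \eqref{eq:dec} lets us check this one component at a time. For $\AA$ there is nothing to check, and for $\Db(R_j)$ it says that projective $R_j[t^{\pm1}]$-modules are extended from $R_j$.

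\subsection*{Relation to other work}
The proof in \cite{KPS} goes through the singularity category $\Db(X)/\Dperf(X)$. For the first statement it uses Chen's theorem that singularity categories of finite-dimensional algebras are idempotent complete \cite{chen}. It then applies a criterion for idempotent completeness \cite{PS}, which rests on Schlichting's $\Kt$-theory of enhanced triangulated categories \cite{schlichting} and on Thomason's classification of dense subcategories \cite{thomason}. For the second statement it also uses Orlov's theorem on formal completions \cite{orlov-completion}, Drinfeld's vanishing theorem for $\Kt_{-1}$ of Henselian local rings \cite{drinfeld}, and the topological filtration on singularity Grothendieck groups \cite{PS}. Later variants of the obstruction, in \cite[Section 6.2]{KS} and \cite{KKP}, also rely on idempotent completeness.

We use none of these results. Our only $\Kt$-theoretic input is the basic package of Thomason and Trobaugh \cite{TT}, where $\Kt_{-1}(X)$ is defined. In exchange, we do not recover the description of the singularity category given in \cite[Theorem 4.4]{KPS}.

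The individual devices below are known. Lemma \ref{lem:perfect} is a direct proof of a special case of Orlov's results on homologically finite objects \cite[Propositions 1.10 and 1.11]{orlov-hf}; it is the one step shared with \cite{KPS}. Passing from $X$ to $X\times\Gm$ is an easy instance of Kuznetsov's base change for semiorthogonal decompositions \cite{kuznetsov}, which we do by hand with Beilinson's resolution of the diagonal \cite{beilinson}. Lemma \ref{lem:projective} is the classical argument of Bass \cite{bass} for the vanishing of $\Kt_{-1}$ of Artinian rings.

Comparing the localization sequences of a ring and of its completion goes back to Karoubi, see \cite{weibel-analytic}. The relation between $\Kt_{-1}$ and local class groups is due to Weibel for normal surfaces \cite[Corollary 5.4]{weibel-surfaces}, which is the closest precedent for Section \ref{sec:weil}. For some classes of threefolds, exact sequences making this relation more precise are given in \cite[Corollary 3.8]{KPS} and \cite{BPS}.

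\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The base field $k$ is arbitrary. Varieties are reduced quasi-projective $k$-schemes, and $\Sing(X)$ is the set of non-regular points. Modules are finitely generated right modules, and $\proj\Lambda$ is the category of projective $\Lambda$-modules. The bounded derived category of coherent sheaves or of modules is denoted by $\Db$, and its subcategory of perfect complexes by $\Dperf$. Functors are $k$-linear, and pull-backs, pushforwards and tensor products are derived.

Subcategories are full and closed under isomorphism. A triangulated subcategory is \emph{generated} by a class of objects if it is obtained from them by shifts and cones. If direct summands are allowed as well, we write $\thick(-)$. We write $\add(T)$ for the category of direct summands of finite direct sums of copies of $T$.

\subsection{Semiorthogonal decompositions and perfect complexes}\label{subsec:sod}
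A semiorthogonal decomposition $\TT=\langle\CC_0,\dots,\CC_m\rangle$ consists of triangulated subcategories which generate $\TT$ and satisfy $\Hom(\CC_j,\CC_i)=0$ for $j>i$. Every $E\in\TT$ then has a tower $0=E_{m+1}\to E_m\to\dots\to E_0=E$ with distinguished triangles
\begin{equation}\label{eq:tower}
E_{j+1}\to E_j\to\pi_j(E),\qquad \pi_j(E)\in\CC_j .
\end{equation}
The tower is unique up to isomorphism, and the projections $\pi_j$ are exact functors \cite{BK,kuznetsov}. The decomposition is \emph{admissible} if each inclusion $\CC_j\subset\TT$ has both adjoints.

Let $\Lambda$ be a commutative Noetherian local ring or a finite-dimensional algebra, with radical $J$. For $M\in\Db(\Lambda)$ we have
\begin{equation}\label{eq:minimal}
M\in\Dperf(\Lambda)\iff\Hom(M,(\Lambda/J)[n])=0\ \text{ for }n\gg0 .
\end{equation}
Indeed, if $Q^\bullet$ is the minimal projective resolution of $M$, then the group on the right is $\Hom(Q^{-n},\Lambda/J)$, which vanishes exactly when $Q^{-n}=0$.

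We also need the basic theorem of tilting theory \cite[Sections 4.3 and 9.2]{keller}. If $T$ is a perfect complex on a variety and $\Hom(T,T[n])=0$ for $n\ne0$, then $\thick(T)\simeq\Dperf(\End(T))$, with $T$ corresponding to the free module of rank one. In particular, $\thick(T)$ is generated by $\add(T)$. The functor $\Hom(T,-)$ identifies $\add(T)$ with $\proj\End(T)$.

\subsection{Grothendieck groups and $\Kt_{-1}$}
All our schemes are quasi-projective over a Noetherian ring. On such a scheme $X$ every perfect complex is represented by a bounded complex of vector bundles, and $\Kt_0(X)=\Kt_0(\Dperf(X))$ is the Grothendieck group of vector bundles. The top exterior power defines a homomorphism $\det\colon\Kt_0(X)\to\Pic(X)$ which commutes with pull-backs. We write $X[t]$ for $X\times\Spec k[t]$, and similarly $X[t^{-1}]$ and $X[t^{\pm1}]=X\times\Gm$.

\begin{theorem}[Bass, Thomason--Trobaugh {\cite[6.6, 7.4 and 7.1]{TT}}]\label{thm:TT}
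Let $Z\subset X$ be a closed subscheme with complement $U$.

\noindent 1) The group $\Kt_{-1}(X)$ is the cokernel of the restriction map
\[
\Kt_0(X[t])\oplus\Kt_0(X[t^{-1}])\to\Kt_0(X[t^{\pm1}]).
\]

\noindent 2) There is an exact sequence, compatible with pull-backs,
\[
\Kt_0(X)\to\Kt_0(U)\xrightarrow{\ \partial\ }\Kt_{-1}(X\on Z)\to\Kt_{-1}(X).
\]

\noindent 3) If $f\colon X'\to X$ is flat and $Z'=Z\times_XX'$ maps isomorphically to $Z$, then the pull-back $\Kt_{-1}(X\on Z)\to\Kt_{-1}(X'\on Z')$ is an isomorphism.
\end{theorem}

\subsection{Laurent polynomials}\label{subsec:laurent}
Let $X$ be a variety, let $Y=X\times\Gm$, and let $p\colon Y\to X$ be the projection. For $E,F\in\Db(X)$, flat base change gives an isomorphism
\begin{equation}\label{eq:basechange}
\Hom(p^*E,p^*F)\simeq\Hom(E,F)\otimes_kk[t^{\pm1}]
\end{equation}
compatible with composition. For a subcategory $\CC\subset\Db(X)$, let $\CC_Y\subset\Db(Y)$ be the triangulated subcategory generated by $p^*\CC$. We stress that direct summands are not added.

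\begin{lemma}\label{lem:generation}
1) $\Db(Y)=\Db(X)_Y$.

\noindent 2) $\Dperf(Y)=\thick(p^*\Dperf(X))$.
\end{lemma}

\begin{proof}
1) It suffices to treat a coherent sheaf $F$ on $Y$. Extend it to a coherent sheaf $\ol F$ on $X\times\P^1$, and let $q\colon X\times\P^1\to X$ be the projection. The resolution $0\to\OO(-1,-1)\to\OO\to\OO_\Delta\to0$ of the diagonal of $\P^1$ gives a distinguished triangle
\[
q^*q_*(\ol F(-1))\otimes\OO(-1)\to q^*q_*\ol F\to\ol F ,
\]
with twists taken along $\P^1$. Both pushforwards lie in $\Db(X)$, and $\OO(-1)$ is trivial on $Y$. Restricting to $Y$ exhibits $F$ as the cone of a morphism between pull-backs.

2) It suffices to show that a vector bundle $V$ on $Y$ lies in the right-hand side. Since $p$ is affine, the pull-back of an ample line bundle is ample. Hence $V$ has a left resolution by pull-backs of vector bundles. Let $L$ be the part of this resolution in degrees $-d,\dots,0$, where $d=\dim Y$. There is a distinguished triangle $L\to V\to G[d+1]$ with $G$ a coherent sheaf. Its second arrow lies in $H^{d+1}(Y,V^\vee\otimes G)=0$, so $V$ is a direct summand of $L$.
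\end{proof}

\begin{lemma}\label{lem:projective}
Let $R$ be a finite-dimensional algebra. Then every $Q\in\proj R[t^{\pm1}]$ is isomorphic to $N[t^{\pm1}]$ for some $N\in\proj R$.
\end{lemma}

\begin{proof}
If $R$ is a division algebra, then $R[t^{\pm1}]$ is a left and right principal ideal domain, so $Q$ is free. By Wedderburn's theorem and Morita equivalence, the lemma follows for semisimple $R$.

In general, let $J$ be the radical of $R$. By the semisimple case, $Q/QJ\simeq\ol N[t^{\pm1}]$ for an $R/J$-module $\ol N$. Let $N$ be the projective cover of $\ol N$ over $R$. The projective modules $Q$ and $N[t^{\pm1}]$ are isomorphic modulo the nilpotent ideal $J[t^{\pm1}]$, hence are isomorphic.
\end{proof}

\section{Weil divisors and $\Kt_{-1}$}\label{sec:weil}

We start with the geometric half of Theorem \ref{thm:main}, which does not involve the decomposition.

\begin{proposition}\label{prop:weil}
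Let $X$ be a normal variety with isolated singularities. If $\Kt_{-1}(X)=0$, then $\Cl(X)\to\bigoplus_{x\in\Sing(X)}\Cl(\wh\OO_{X,x})$ is surjective.
\end{proposition}

\begin{proof}
Let $S=\Sing(X)$, and consider the flat morphism
\[
f\colon\wh X=\coprod_{x\in S}\Spec\wh\OO_{X,x}\to X .
\]
The subscheme $\wh S=S\times_X\wh X$ consists of the closed points of $\wh X$ and maps isomorphically to $S$. Put $U=X\setminus S$ and $\wh U=\wh X\setminus\wh S$. Since $X$ is excellent, $\wh X$ is normal and $\wh U$ is regular \cite[7.8.3]{EGA}. Both $S$ and $\wh S$ have codimension at least two. Therefore the map in the statement is identified with
\[
f^*\colon\Pic(U)\to\Pic(\wh U).
\]

Parts 2) and 3) of Theorem \ref{thm:TT} give a commutative diagram with exact rows
\[
\xymatrix{
& \Kt_0(U)\ar[r]^-{\partial}\ar[d]^{f^*} & \Kt_{-1}(X\on S)\ar[r]\ar[d]^{\simeq} & \Kt_{-1}(X)=0\\
\Kt_0(\wh X)\ar[r] & \Kt_0(\wh U)\ar[r]^-{\partial} & \Kt_{-1}(\wh X\on\wh S). &
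}
\]
Let $L$ be a line bundle on $\wh U$. By the top row there is $\alpha\in\Kt_0(U)$ with $\partial(f^*\alpha)=\partial[L]$. By the bottom row,
\[
[L]=f^*\alpha+\beta|_{\wh U}\qquad\text{for some }\beta\in\Kt_0(\wh X).
\]
Now take determinants. Line bundles on local schemes are trivial, so $\det\beta$ is trivial and $L\simeq f^*(\det\alpha)$.
\end{proof}

\section{Kawamata type decompositions and $\Kt_{-1}$}\label{sec:kawamata}

Throughout this section $X$ is a projective variety with an admissible decomposition
\[
\Db(X)=\langle\AA,\BB_1,\dots,\BB_m\rangle,\qquad\AA\subset\Dperf(X),\qquad\BB_j\simeq\Db(R_j),
\]
where the $R_j$ are finite-dimensional algebras. Let $\pi_0,\dots,\pi_m$ be the projections. Let $P_j\in\BB_j$ correspond to the free module $R_j$, so that $\End(P_j)=R_j$ and $\Hom(P_j,P_j[n])=0$ for $n\neq0$.

\begin{lemma}\label{lem:perfect}
1) The complexes $P_j$ are perfect.

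\noindent 2) If $E\in\Dperf(X)$, then $\pi_j(E)\in\thick(P_j)$ for $1\le j\le m$.
\end{lemma}

\begin{proof}
1) Let $\rho$ be right adjoint to the inclusion of $\BB_j$, and let $x\in X$ be a closed point. The groups
\[
\Hom(P_j,k(x)[n])\simeq\Hom(P_j,\rho(k(x))[n])
\]
are the cohomology groups of a bounded complex of $R_j$-modules, so they vanish for $n\gg0$. By \eqref{eq:minimal} the stalk of $P_j$ at $x$ is perfect. As $x$ is arbitrary, $P_j$ is perfect.

2) We argue by induction along the tower \eqref{eq:tower}. Since $E$ and $\pi_0(E)\in\AA$ are perfect, so is $E_1$. Suppose that $E_j$ is perfect for some $1\le j\le m$. As $E_{j+1}\in\langle\BB_{j+1},\dots,\BB_m\rangle$, for every $F\in\BB_j$ we have
\[
\Hom(\pi_j(E),F[n])\simeq\Hom(E_j,F[n])\simeq H^n(X,E_j^\vee\otimes F),
\]
which vanishes for $n\gg0$. Applying \eqref{eq:minimal} to $R_j$ gives $\pi_j(E)\in\thick(P_j)$. By 1) this object is perfect, and hence so is $E_{j+1}$.
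\end{proof}

We return to $p\colon Y=X\times\Gm\to X$ and the notation of Subsection \ref{subsec:laurent}. The next result says that for our $X$ no direct summands are needed in Lemma \ref{lem:generation} 2).

\begin{theorem}\label{thm:extended}
We have $\Dperf(Y)=\Dperf(X)_Y$. In particular, $p^*\colon\Kt_0(X)\to\Kt_0(Y)$ is surjective.
\end{theorem}

\begin{proof}
The subcategories $\AA_Y,(\BB_1)_Y,\dots,(\BB_m)_Y$ are semiorthogonal by \eqref{eq:basechange}, and they generate $\Db(Y)$ by Lemma \ref{lem:generation} 1). Thus
\[
\Db(Y)=\langle\AA_Y,(\BB_1)_Y,\dots,(\BB_m)_Y\rangle .
\]
Denote the projections by $\pi_j^Y$. By uniqueness of towers, $\pi_j^Y(p^*F)\simeq p^*\pi_j(F)$ for all $F\in\Db(X)$.

Let $E\in\Dperf(Y)$. It is enough to show that every $\pi_j^Y(E)$ lies in $\Dperf(X)_Y$. For $j=0$ this holds because $\AA\subset\Dperf(X)$.

Fix $j\ge1$ and put $T=p^*P_j$. The objects of $\Db(Y)$ which $\pi_j^Y$ sends into $\thick(T)$ form a thick subcategory. It contains $p^*\Dperf(X)$ by Lemma \ref{lem:perfect} 2), so it contains $E$ by Lemma \ref{lem:generation} 2). Hence $\pi_j^Y(E)\in\thick(T)$.

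The complex $T$ is perfect by Lemma \ref{lem:perfect} 1). By \eqref{eq:basechange}, $\End(T)=R_j[t^{\pm1}]$ and $\Hom(T,T[n])=0$ for $n\ne0$. As recalled in Subsection \ref{subsec:sod}, $\thick(T)$ is therefore generated by $\add(T)$. Again by \eqref{eq:basechange}, the functor $p^*\colon\add(P_j)\to\add(T)$ is identified with
\[
\proj R_j\to\proj R_j[t^{\pm1}],\qquad N\mapsto N[t^{\pm1}],
\]
which is essentially surjective by Lemma \ref{lem:projective}. So $\add(T)$ consists of pull-backs of perfect complexes, and $\thick(T)\subset\Dperf(X)_Y$.
\end{proof}

\begin{corollary}\label{cor:vanishing}
We have $\Kt_{-1}(X)=0$.
\end{corollary}

\begin{proof}
The surjection $p^*\colon\Kt_0(X)\to\Kt_0(X[t^{\pm1}])$ factors through $\Kt_0(X[t])$. Hence the cokernel in Theorem \ref{thm:TT} 1) is zero.
\end{proof}

Together with Proposition \ref{prop:weil}, this proves Theorem \ref{thm:main}. We end by noting that Theorem \ref{thm:extended} gives a strictly stronger obstruction than Corollary \ref{cor:vanishing}.

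\begin{example}
Let $C$ be an irreducible complex projective curve whose only singularity is an ordinary cusp. Then $\Kt_{-1}(C)=0$ by \cite[Proposition 3.1]{KPS}. However, the generalized Jacobian of $C$ contains $\mathbb G_a$, and the open embedding $\Gm\subset\mathbb G_a$ defines a line bundle on $C\times\Gm$ which is not a pull-back from $C$. Taking determinants shows that $\Kt_0(C)\to\Kt_0(C\times\Gm)$ is not surjective. Thus $C$ has no Kawamata type decomposition, in agreement with the representation-theoretic obstructions of \cite{KKP}.
\end{example}

\begin{thebibliography}{99}

\bibitem{bass} H. Bass, \emph{Algebraic $K$-theory}, Benjamin, New York, 1968.

\bibitem{beilinson} A. Beilinson, \emph{Coherent sheaves on $\P^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978), 214--216.

\bibitem{BK} A. Bondal, M. Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. 35 (1990), 519--541.

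\bibitem{BPS} A. Burke, M. Popa, W. Shen, \emph{Negative $K$-theory, motivic cohomology, and Hodge theory}, arXiv:2607.12672.

\bibitem{chen} X.-W. Chen, \emph{The singularity category of an algebra with radical square zero}, Doc. Math. 16 (2011), 921--936.

\bibitem{drinfeld} V. Drinfeld, \emph{Infinite-dimensional vector bundles in algebraic geometry: an introduction}, in: The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006, 263--304.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES 24 (1965).

\bibitem{KKP} M. Kalck, C. Klapproth, N. Pavic, \emph{Obstructions to semiorthogonal decompositions for singular projective varieties II: Representation theory}, arXiv:2404.07816.

\bibitem{KPS} M. Kalck, N. Pavic, E. Shinder, \emph{Obstructions to semiorthogonal decompositions for singular threefolds I: $\Kt$-theory}, Mosc. Math. J. 21 (2021), 567--592; arXiv:1910.09531.

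\bibitem{kawamata} Y. Kawamata, \emph{Semi-orthogonal decomposition of a derived category of a 3-fold with an ordinary double point}, arXiv:1903.00801.

\bibitem{keller} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 27 (1994), 63--102.

\bibitem{kuznetsov} A. Kuznetsov, \emph{Base change for semiorthogonal decompositions}, Compos. Math. 147 (2011), 852--876.

\bibitem{KS} A. Kuznetsov, E. Shinder, \emph{Categorical absorptions of singularities and degenerations}, arXiv:2207.06477.

\bibitem{orlov-hf} D. Orlov, \emph{Triangulated categories of singularities and equivalences between Landau--Ginzburg models}, Sb. Math. 197 (2006), 1827--1840.

\bibitem{orlov-completion} D. Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. 226 (2011), 206--217.

\bibitem{PS} N. Pavic, E. Shinder, \emph{$\Kt$-theory and the singularity category of quotient singularities}, arXiv:1809.10919.

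\bibitem{schlichting} M. Schlichting, \emph{Negative $K$-theory of derived categories}, Math. Z. 253 (2006), 97--134.

\bibitem{thomason} R. W. Thomason, \emph{The classification of triangulated subcategories}, Compos. Math. 105 (1997), 1--27.

\bibitem{TT} R. W. Thomason, T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, in: The Grothendieck Festschrift III, Progr. Math. 88, Birkh\"auser, 1990, 247--435.

\bibitem{weibel-analytic} C. Weibel, \emph{$K$-theory and analytic isomorphisms}, Invent. Math. 61 (1980), 177--197.

\bibitem{weibel-surfaces} C. Weibel, \emph{The negative $K$-theory of normal surfaces}, Duke Math. J. 108 (2001), 1--35.

\end{thebibliography}

\end{document}
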